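\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\logGm{\mathbf G_{\log}}
\def\BlogGm{\mathrm B\mathbf G_{\log}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\cO{\mathcal O}
\def\gp{\mathrm{gp}}

\counterwithin*{paragraph}{section}
\renewcommand{\theparagraph}{\thesection.\arabic{paragraph}}

\begin{document}

\title{A short proof of logarithmic \'etale descent\\ for logarithmic line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Molcho and Wise that \'etale $\logGm$-torsors satisfy logarithmic \'etale descent wherever the structure sheaf does, together with its converse. We also show by example that it is not enough for the structure sheaf to agree with its logarithmic \'etale sheafification on the strict \'etale site.
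\end{abstract}

\section{Introduction}

A logarithmic line bundle is a torsor, in the strict \'etale topology, under the group $\logGm(S) = \Gamma(S, M_S^\gp)$. A logarithmic modification creates new line bundles and also new piecewise linear functions. One expects the two effects to cancel, leaving logarithmic line bundles unchanged. However, a logarithmic modification is rarely flat and can change the ring of functions, and with it the automorphisms of the trivial torsor. The main theorem of S.\ Molcho and J.\ Wise in \cite{MW23} says that the behavior of functions is the only obstacle to descent. The purpose of this note is to prove that theorem by more elementary means.

We say that a presheaf or fibered category $F$ \emph{satisfies logarithmic \'etale descent on $X$} if, for every strict \'etale $U \to X$ and every logarithmic \'etale cover $\mathcal U$ of $U$, pullback is an equivalence from $F(U)$ to the category $F(\mathcal U)$ of descent data.

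\paragraph{Theorem} \label{thm:main}
Let $X$ be a fine and saturated logarithmic scheme. \'Etale $\logGm$-torsors satisfy logarithmic \'etale descent on $X$ if and only if the structure sheaf does.

\paragraph{}
The `if' direction is \cite[Theorem~1.1]{MW23}, and the converse is remarked in \cite[1.2]{MW23}. We put no finiteness hypothesis on $X$ and no hypothesis on the members of the cover. If $\cO$ is a sheaf on the entire small logarithmic \'etale site of $X$, then the theorem applies to each object of that site, so \'etale $\logGm$-torsors form a stack there.

\paragraph{}
The proof rests on two observations. First, subdivision along a single hyperplane is always \emph{surjective} on functions (Lemma~\ref{lem:cech}). Second, suppose that it kills a function $f$ on an open subset $V$ of some modification of $X$. Then $f$ on $V$ and $0$ on the subdivision of $X$ form a descent datum, so the hypothesis forces $f = 0$. Thus the structure sheaf is unchanged at every stage of a tower of hyperplane subdivisions. Torsors can then be descended one stage at a time, by a calculation on $\mathbf P^1$ and Nakayama's lemma.

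This removes the need for the sheafification of the structure sheaf, the Stein factorizations, the saturated sections, and the equivariant Picard groups that are used in \cite{MW23}. We also do without noetherian approximation, Artin approximation, and Grothendieck's existence theorem. The proof occupies Sections~\ref{sec:hyperplane}--\ref{sec:descent} and uses no result from \cite{MW23} or \cite{MW22}.

\paragraph{}
The strategy of reducing to hyperplanes, and of comparing piecewise linear functions with line bundles on the fiber, is that of Molcho and Wise \cite[Section~4.4]{MW22}, \cite{MW23}. Over a noetherian ring, Lemma~\ref{lem:pic} is a case of a theorem of J.\ Lipman \cite[Theorem~12.1]{Lipman}, which builds on work of M.\ Artin \cite{Artin}. Proposition~\ref{prop:kummer} is K.\ Kato's logarithmic Hilbert~90, stated for locally noetherian schemes in \cite[Theorem~5.1]{Kato21}; see also \cite[Lemma~7.1]{MW23}. We include direct proofs of both. Lemma~\ref{lem:criterion} is a variant of the sheaf criteria in \cite[Proposition~3.9]{Nakayama}, \cite[Lemma~4.1]{MW23}, and \cite{HS}. A sufficient condition for the hypothesis of Theorem~\ref{thm:main}, in terms of Tor dimension over the Artin fan, can be found in \cite{DHKMS}.

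\paragraph{} \label{par:variants}
In \cite{MW23}, descent for the structure sheaf is at times identified with one of the following formally weaker conditions:
\begin{enumerate}[label=(\alph{*})]
\item \label{item:mod} $\cO_U \to \tau_\ast \cO_Y$ is an isomorphism for every strict \'etale $U \to X$ and every logarithmic modification $\tau : Y \to U$;
\item \label{item:sheafify} $\cO_X$ is the restriction of its logarithmic \'etale sheafification to the strict \'etale site.
\end{enumerate}
The last two sections examine these conditions and play no part in the proof of Theorem~\ref{thm:main}. We show that \ref{item:mod} is indeed equivalent to descent when $X$ is locally noetherian (Proposition~\ref{prop:noetherian}). Condition~\ref{item:sheafify} is strictly weaker, and torsors need not descend under it. In particular, the intermediate statement \cite[Theorem~7.4]{MW23}, about torsors under the sheafified logarithmic structure of an arbitrary $X$, is false as stated (Example~\ref{ex:quartics}). One point is left open:

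\subparagraph{Question}
Does \ref{item:mod} imply logarithmic \'etale descent for the structure sheaf when $X$ is not locally noetherian? By the `if and only if' in Theorem~\ref{thm:main}, torsors would fail to satisfy descent on any counterexample.

\paragraph{Conventions}
Logarithmic schemes and their fiber products are fine and saturated. Cohomology and torsors are taken in the strict \'etale topology unless we say otherwise, and $\BlogGm(S)$ is the groupoid of $M_S^\gp$-torsors.

The logarithmic \'etale topology is the one generated by Kummer logarithmic \'etale covers and logarithmic modifications. Every cover of a quasicompact logarithmic scheme therefore has a finite subfamily that is surjective after every base change. (See \cite{HS} for the comparison with the definition by universal surjectivity.)

By a \emph{chart} $(U,P)$ we mean an affine logarithmic scheme $U = \Spec A$ whose logarithmic structure is given by a fine and saturated monoid $P$, written additively, with $P^\gp$ torsion free. It is a \emph{chart of $X$} if $U$ is strict \'etale over $X$. For a fine and saturated monoid $Q \supset P$ we put
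\begin{equation*}
A_Q = A \otimes_{\mathbf Z[P]} \mathbf Z[Q], \qquad U_Q = \Spec A_Q,
\end{equation*}
with the logarithmic structure given by $Q$. We call $Q$ \emph{intermediate} if $Q \subset P^\gp$. In that case $U_Q \to U$ is a logarithmically \'etale monomorphism: it represents the condition that $Q$ map into $M \subset M^\gp$.

For $\alpha \in P^\gp$, let $P[\alpha]$ and $P[\pm\alpha]$ be the saturations of $P + \mathbf N\alpha$ and $P + \mathbf Z\alpha$. The \emph{subdivision of $U$ along $\alpha$} is the logarithmic modification $U^\alpha$ obtained by gluing $U_{P[\alpha]}$ to $U_{P[-\alpha]}$ along $U_{P[\pm\alpha]}$. It represents the condition that $\alpha$ or $-\alpha$ lie locally in $\bar M$. For $V \to U$ we put $V^\alpha = V \times_U U^\alpha$.

\paragraph{Background} \label{par:background}
We use the following standard results.
\begin{enumerate}[label=(\arabic{*})]
\item \label{item:chart} A logarithmically \'etale scheme over a chart $(U,P)$ has a strict \'etale cover by schemes $W$, each strict \'etale over some $U_R$, where $P^\gp \subset R^\gp$ has finite index invertible on $W$ \cite[Theorem~(3.5)]{Kato89}.
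\item \label{item:kummer} Kummer logarithmically \'etale morphisms are open, and $\cO$ and $\logGm$ are sheaves in the Kummer logarithmic \'etale topology \cite[Proposition~2.5, Theorems~3.1 and~3.2]{Kato21}.
\item \label{item:pbc} On a proper scheme over a strictly henselian local ring, an \'etale sheaf of sets has the same global sections as its restriction to the reduced closed fiber \cite[Expos\'e~XII, Th\'eor\`eme~5.1~(i)]{SGA4}. Applied to torsors, this shows that restriction is injective on $H^1$ of any abelian sheaf.
\end{enumerate}

\section{Subdivision along a hyperplane}
\label{sec:hyperplane}

\paragraph{Lemma} \label{lem:cech}
Let $(U,P)$ be a chart, with $U = \Spec A$, and let $\alpha \in P^\gp$. Then $U^\alpha$ is finite over $\mathbf P^1_A$, the map $A \to H^0(U^\alpha, \cO)$ is surjective, and $H^1(U^\alpha, \cO) = 0$.

\begin{proof}
Let $t$ be the monomial with exponent $\alpha$. The saturation of a fine monoid is finite over it, so $A_{P[\alpha]}$ is finite over $A[t]$ and $A_{P[-\alpha]}$ is finite over $A[t^{-1}]$. This gives the finite map to $\mathbf P^1_A$.

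We have $P[\alpha] \cup P[-\alpha] = P[\pm\alpha]$. We also have $P[\alpha] \cap P[-\alpha] = P$. Indeed, if $nm = p + a\alpha = q - b\alpha$ with $p, q \in P$ and $n, a, b > 0$, then $(a+b)nm = bp + aq$, so $m \in P$; the case $ab = 0$ is immediate. Therefore
\begin{equation*}
0 \to \mathbf Z[P] \to \mathbf Z\bigl[P[\alpha]\bigr] \oplus \mathbf Z\bigl[P[-\alpha]\bigr] \to \mathbf Z\bigl[P[\pm\alpha]\bigr] \to 0
\end{equation*}
is exact. Tensoring with $A$ gives an exact sequence
\begin{equation*}
A \to A_{P[\alpha]} \oplus A_{P[-\alpha]} \to A_{P[\pm\alpha]} \to 0,
\end{equation*}
whose second arrow is the \v Cech complex of $\cO$ on $U^\alpha$.
\end{proof}

\paragraph{Lemma} \label{lem:pic}
Let $(A, \mathfrak m, k)$ be a local ring, let $Y$ be finite over $\mathbf P^1_A$, and let $C$ be the reduction of the closed fiber $Y_k$. If $H^1(Y, \cO_Y) = 0$ and $H^0(C, \cO_C) = k$, then $\Pic(Y) \to \Pic(C)$ is injective.

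\begin{proof}
Since $Y$ is separated and covered by two affines, $H^1$ of a quasicoherent sheaf is the cokernel of a two-term \v Cech complex. It is therefore right exact and commutes with direct sums and with $\otimes_A k$. Let $L$ be an invertible sheaf on $Y$ that is trivial on $C$.

We first trivialize $L$ on $Y_k$. Let $I$ be the nilradical of $\cO_{Y_k}$, which is nilpotent, and let $C_n \subset Y_k$ be defined by $I^n$. We have $H^1(\cO_{C_{n+1}}) = 0$ by right exactness, and $H^0(\cO_{C_{n+1}})$ surjects onto $H^0(\cO_C) = k$. Hence $H^1(I/I^{n+1}) = 0$. If $L$ is trivial on $C_n$ then $L \otimes I/I^{n+1} \simeq I/I^{n+1}$, because $I/I^{n+1}$ is an $\cO_{C_n}$-module. A generator of $L|_C$ therefore lifts to $C_{n+1}$. By induction, $L|_{Y_k}$ is trivial.

The $A$-module $H^1(Y,L)$ is finitely generated, because the direct image of $L$ on $\mathbf P^1_A$ is a quotient of some $\cO(-d)^r$. As $H^1(Y,L) \otimes k \simeq H^1(\cO_{Y_k}) = 0$, it vanishes by Nakayama's lemma. Then $H^1(Y, \mathfrak m L) = 0$ as well, since $\mathfrak m L$ is a quotient of a direct sum of copies of $L$. Thus a generator of $L|_{Y_k}$ lifts to $Y$. The zero locus of the lift is proper over $A$ and misses the closed fiber, so it is empty.
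\end{proof}

\paragraph{Lemma} \label{lem:local}
Let $(U,P)$ be a chart, with $U$ the spectrum of a strictly henselian local ring with closed point $x$. Let $Y = U^\alpha$ for some $\alpha \in P^\gp$. Then
\begin{equation*}
\Gamma(Y, M_Y^\gp) / \Gamma(Y, \cO_Y^\ast) = \bar M_{U,x}^\gp \qquad \text{and} \qquad H^1(Y, M_Y^\gp) = 0.
\end{equation*}

\begin{proof}
The subdivision depends only on the ray spanned by the image of $\alpha$ in $\bar M_{U,x}^\gp$, so we may change the chart and assume $P = \bar M_{U,x}$. If $\alpha$ or $-\alpha$ lies in $P$ then $Y = U$ and there is nothing to prove. Otherwise $P \cap \mathbf Z\alpha = 0$, and we may take $\alpha$ primitive.

Since $P$ is sharp, $\mathbf N\alpha$ is then a face of $P[\alpha]$. It is the largest face meeting $P$ only in $0$, because every element outside it has a multiple in $(P \smallsetminus 0) + \mathbf N\alpha$. The reduced closed fiber of $U_{P[\alpha]}$ is therefore $\Spec k[t]$, where $k = k(x)$ and $t$ is the monomial with exponent $\alpha$. The same applies to $-\alpha$, so the reduced closed fiber of $Y$ is $C = \mathbf P^1_k$.

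The sheaf $\bar M_Y^\gp|_C$ is the quotient of the constant sheaf $P^\gp$ whose stalk is $P^\gp$ at $0$ and $\infty$ and is $P^\gp / \mathbf Z\alpha$ elsewhere. It is thus an extension of a constant lattice by two skyscraper sheaves:
\begin{equation*}
0 \to \mathbf Z_0 \oplus \mathbf Z_\infty \to \bar M_Y^\gp|_C \to P^\gp / \mathbf Z\alpha \to 0.
\end{equation*}
As $H^1(\mathbf P^1_k, \mathbf Z) = 0$, its first cohomology vanishes. Its global sections are given by their stalks at $0$ and $\infty$, which are the pairs $(a, a + n\alpha)$ with $a \in P^\gp$ and $n \in \mathbf Z$. By \ref{par:background}~\ref{item:pbc}, both statements also hold for $\bar M_Y^\gp$ on $Y$.

Now consider the exact sequence
\begin{equation*}
0 \to \Gamma(Y, M_Y^\gp) / \Gamma(Y, \cO_Y^\ast) \to \Gamma(Y, \bar M_Y^\gp) \xrightarrow{\delta} \Pic(Y) \to H^1(Y, M_Y^\gp) \to 0.
\end{equation*}
The chart lifts the section $(a, a + n\alpha)$ to $M_Y^\gp$ on each of the two affine pieces of $Y$, and the two lifts differ by $t^n$. Its image under $\delta$ therefore has degree $\pm n$ on $C$. But $\Pic(Y)$ injects into $\Pic(C) = \mathbf Z$, by Lemmas~\ref{lem:cech} and~\ref{lem:pic}. Hence $\delta$ is surjective with kernel $P^\gp$.
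\end{proof}

\paragraph{Corollary} \label{cor:hyperplane}
Let $(U,P)$ be a chart and let $\alpha \in P^\gp$. Suppose that $\cO(U) \to \cO(U^\alpha)$ is injective. Then, for every open $V \subset U$, the map $\cO(V) \to \cO(V^\alpha)$ is bijective and $\BlogGm(V) \to \BlogGm(V^\alpha)$ is an equivalence.

\begin{proof}
Let $\tau : U^\alpha \to U$ be the projection. By Lemma~\ref{lem:cech} and the hypothesis, $\cO_U \to \tau_\ast \cO_{U^\alpha}$ is an isomorphism of quasicoherent sheaves. Hence $\cO_U^\ast = \tau_\ast \cO_{U^\alpha}^\ast$. Applying Lemma~\ref{lem:local} to the strict localizations of $U$, we get $M_U^\gp = \tau_\ast M_{U^\alpha}^\gp$ and $\mathrm R^1 \tau_\ast M_{U^\alpha}^\gp = 0$. The first identity makes pullback of torsors fully faithful, and the second then makes it essentially surjective.
\end{proof}

\section{Kummer covers}

\paragraph{Proposition} \label{prop:kummer}
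$\BlogGm$ is a stack in the Kummer logarithmic \'etale topology.

\begin{proof}
Since $\logGm$ is a sheaf in the Kummer topology, its Kummer torsors form a stack. We must show that a Kummer torsor $L$ is trivial on a strict \'etale neighborhood of any geometric point $x$.

Choose a chart $(U,P)$ around $x$ with $P = \bar M_{U,x}$, and put $U_n = U_{\frac1n P}$. The torsor is trivial on some Kummer logarithmically \'etale $W \to U$ whose image contains $x$. By \ref{par:background}~\ref{item:chart}, we may assume that $\bar M_W^\gp / \bar M_U^\gp$ is killed by an integer $n$ invertible at $x$. Then $W \times_U U_n \to U_n$ is strict, hence \'etale. Now $U_n$ is finite over $U$ with a single point $y$ above $x$, so every \'etale neighborhood of $y$ is refined by the preimage of one of $x$. After replacing $U$ by an \'etale neighborhood of $x$, we may therefore assume that $L$ is trivial on $U_n$, that $n$ is invertible on $U$, and that $\mu_n$ is constant on $U$.

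Let $G = \Hom(\frac1n P^\gp / P^\gp, \mu_n)$. We have $U_n \times_U U_n = G \times U_n$, so $L$ is given by a class in $H^1(G, \logGm(U_n))$. As $G$ is finite, the colimit of these groups over the \'etale neighborhoods of $x$ is $H^1(G, M_y^\gp)$. It suffices to show that this group vanishes. There is an exact sequence
\begin{equation*}
0 \to B^\ast \to M_y^\gp \to \tfrac1n P^\gp \to 0,
\end{equation*}
where $B$ is the strict local ring at $y$. The group $G$ acts trivially on the residue field $k$ of $B$ and on the lattice $\frac1n P^\gp$. In particular, $H^1(G, \frac1n P^\gp) = 0$. By Hensel's lemma, $1 + \mathfrak m_B$ is uniquely $n$-divisible, so
\begin{equation*}
H^1(G, B^\ast) = \Hom(G, k^\ast) = \tfrac1n P^\gp / P^\gp.
\end{equation*}
Since $G$ acts on the monomial with exponent $m$ through the character $m$, the connecting map $\frac1n P^\gp \to H^1(G, B^\ast)$ is the projection. It is surjective, so $H^1(G, M_y^\gp) = 0$.
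\end{proof}

\section{Logarithmic \'etale descent}
\label{sec:descent}

\paragraph{Lemma} \label{lem:criterion}
Let $F$ be a sheaf or a stack on logarithmic schemes in the Kummer logarithmic \'etale topology. Suppose that $F(V) \to F(V^\alpha)$ is an equivalence whenever $(U,P)$ is a chart of $X$, $\alpha \in P^\gp$, and $V$ is open in $U_Q$ for an intermediate monoid $Q$. Then $F$ satisfies logarithmic \'etale descent on $X$.

\begin{proof}
Since $F$ is a stack in the strict \'etale topology, it suffices to treat a cover $\mathcal U$ of a chart $(U,P)$ of $X$. Call a $U$-scheme \emph{basic} if it is open in $U_Q$ for some intermediate $Q$. Open subsets of basic schemes are basic, and so are fiber products of basic schemes over $U$.

We first reduce to a cover by basic schemes. Replacing a member of $\mathcal U$ by a Kummer logarithmic \'etale cover of that member does not change $F(\mathcal U)$. We may therefore assume that each member $W$ is strict \'etale over some $U_R$, as in \ref{par:background}~\ref{item:chart}. The monoid $Q = R \cap P^\gp$ is intermediate and $W \to U_Q$ is Kummer logarithmically \'etale. By \ref{par:background}~\ref{item:kummer}, $W$ is a Kummer cover of an open subset of $U_Q$, and we may replace $W$ by that open subset.

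Thus $\mathcal U = \{ V_i \to U \}$, with $V_i$ open in $U_{Q_i}$. Choose finitely many members $V_1, \ldots, V_r$ that are jointly surjective after every base change. Let $\alpha_1, \ldots, \alpha_s \in P^\gp$ include generators of each of $Q_1, \ldots, Q_r$, and put $Y = U^{\alpha_1} \times_U \cdots \times_U U^{\alpha_s}$. Consider the square
\begin{equation*} \begin{tikzcd}
F(U) \ar[r] \ar[d] & F(\mathcal U) \ar[d] \\
F(Y) \ar[r] & F(\mathcal U \times_U Y).
\end{tikzcd} \end{equation*}
Each condition $\alpha_j \in \bar M$ is represented by an open subscheme of $Y$. The $V_i \times_U Y$ with $i \leq r$ therefore form an open cover of $Y$, and the bottom arrow is an equivalence.

By the hypothesis and Zariski descent, $F(Z) \to F(Z^\alpha)$ is an equivalence whenever $Z$ has an open cover by basic schemes. In that case $Z^\alpha$ has such a cover too. Applying this $s$ times, we find that $F(V) \to F(V \times_U Y)$ is an equivalence for every basic $V$. This includes $U$ and all fiber products of the $V_i$, so both vertical arrows are equivalences. Hence so is the top arrow.
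\end{proof}

The following statement contains Theorem~\ref{thm:main}.

\paragraph{Theorem} \label{thm:equivalence}
The following conditions on a fine and saturated logarithmic scheme $X$ are equivalent:
\begin{enumerate}[label=(\roman{*})]
\item \label{item:O} $\cO$ satisfies logarithmic \'etale descent on $X$;
\item \label{item:inj} $\cO(U_Q) \to \cO(U_Q^\alpha)$ is injective for every chart $(U,P)$ of $X$, every intermediate monoid $Q$, and every $\alpha \in P^\gp$;
\item \label{item:B} $\BlogGm$ satisfies logarithmic \'etale descent on $X$.
\end{enumerate}

\begin{proof}
Assume~\ref{item:O}, and let $f \in \cO(U_Q)$ vanish on $U_Q^\alpha = U_Q \times_U U^\alpha$. The two monomorphisms $U_Q \to U$ and $U^\alpha \to U$ form a logarithmic \'etale cover, and $(f,0)$ is a descent datum for it. It comes from some $g \in \cO(U)$. But $g$ vanishes on $U^\alpha$, which is already a cover of $U$. Hence $g = 0$ and $f = 0$. This proves~\ref{item:inj}.

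Assume~\ref{item:inj}. By Corollary~\ref{cor:hyperplane}, applied to the charts $(U_Q, Q)$, both $\cO$ and $\BlogGm$ have the invariance required in Lemma~\ref{lem:criterion}. They satisfy Kummer descent by \ref{par:background}~\ref{item:kummer} and Proposition~\ref{prop:kummer}. The lemma gives~\ref{item:O} and~\ref{item:B}.

Finally, assume~\ref{item:B}. Then $\logGm$ satisfies descent on $X$, since it is the automorphism group of the trivial torsor. A function $f$ as in the first paragraph is nilpotent, because $U_Q^\alpha \to U_Q$ is surjective. The argument given there, applied to the descent datum $(1+f, 1)$ for $\logGm$, shows that $f = 0$. This proves~\ref{item:inj}.
\end{proof}

\section{Modifications of noetherian logarithmic schemes}

A logarithmic modification is both a cover and a monomorphism, so descent for the structure sheaf implies condition \ref{par:variants}~\ref{item:mod}. Here is the converse.

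\paragraph{Proposition} \label{prop:noetherian}
If $X$ is locally noetherian and satisfies \ref{par:variants}~\ref{item:mod}, then $\cO$ satisfies logarithmic \'etale descent on $X$.

\begin{proof}
We verify condition~\ref{item:inj} of Theorem~\ref{thm:equivalence}. Fix a chart $(U,P)$ of $X$ and $\alpha \in P^\gp$. A fan $\Sigma$ subdividing the dual cone of $P$ determines a logarithmic modification $Y \to U$. For intermediate $Q$, the scheme $U_Q$ is open in such a $Y$, as one sees by subdividing along generators of $Q$. It therefore suffices to show that the coherent ideal $J \subset \cO_Y$ of functions vanishing on $Y^\alpha$ is zero.

Suppose that it is not. The preimages of the torus orbits stratify $Y$. Choose $\sigma \in \Sigma$ maximal among the cones whose stratum meets the support of $J$, and let $T$ be the intersection of this stratum with the support. By maximality, $T$ is closed in $Y$. Let $Q$ now be the monoid dual to $\sigma$, and choose $f \in J(U_Q)$ with nonzero germ at some $y \in T$.

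We first shrink $\sigma$ without killing $f$. Let $w_1, \ldots, w_r$ be lattice vectors generating $\sigma$, with sum $v$. Let $I_n \subset \mathbf Z[Q]$ be the ideal spanned by the $m \in Q$ with $m(v) \geq n$. Then $I_1$ vanishes at $y$, and each power of $I_1$ contains some $I_n$, since $Q$ is finitely generated. By Krull's intersection theorem, $f \notin I_n A_Q$ for some $n > 0$. Let $\sigma' \subset \sigma$ be the cone generated by the $n w_i + v$, and let $Q'$ be its dual monoid. The cone $\sigma'$ contains $v$ and has no nonzero point in the relative boundary $\partial\sigma$. If $m \in Q'$ and $m(v) < n$, then $m(w_i) > -1$ for all $i$, so $m \in Q$. Hence $\mathbf Z[Q] \to \mathbf Z[Q]/I_n$ factors through $\mathbf Z[Q']$, and $f$ is nonzero on $U_{Q'}$.

Next we refine $\Sigma$ so that it contains $\sigma'$, and so that $\alpha$ does not change sign on any of its cones in $\partial\sigma$. To do so, first subdivide along generators of $Q'$. Then take the nonzero cones in $\partial\sigma$ in order of decreasing dimension, and make a star subdivision at a lattice point in the relative interior of each. Choose this point in $\{ \alpha = 0 \}$ whenever $\alpha$ takes both signs on the cone. These star subdivisions leave $\sigma'$ intact. Let $Z \to Y$ be the resulting modification.

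The pullback of $f$ to $Z \times_Y U_Q$ vanishes on the open set attached to any cone in $\partial\sigma$, since that open set maps to $U_Q^\alpha$. It is therefore supported over $T$, and extends by zero to a function on $Z$. This function is nonzero on $U_{Q'}$ and vanishes on $Z^\alpha$. That is impossible, since $\cO(Z) = \cO(U) = \cO(Z^\alpha)$ by hypothesis.
\end{proof}

\section{Counterexamples}

\paragraph{Example} \label{ex:quartics}
We construct a logarithmic blowup $Y \to X$, of finite type over $\mathbf C$, with the following two properties. On the strict \'etale sites of both $X$ and $Y$, the sheaves $\cO$, $M$, and $M^\gp$ agree with their logarithmic \'etale sheafifications. Nevertheless, $H^1(X, M_X^\gp) \to H^1(Y, M_Y^\gp)$ is not surjective.

Give $\mathbf A^4 = \Spec R$, where $R = \mathbf C[x_1, \ldots, x_4]$, its toric logarithmic structure, and put
\begin{equation*}
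f = x_1^4 + x_2^4 + x_3^4 + x_4^4, \qquad g = x_1^4 + 2x_2^4 + 3x_3^4 + 4x_4^4, \qquad N = R/(f,g).
\end{equation*}
Let $X = \Spec(R \oplus N)$ be the split square-zero extension, with the logarithmic structure pulled back from $\mathbf A^4$. Let $B$ be the blowup of $\mathbf A^4$ at the origin, with exceptional divisor $E$, and let $Y = X \times_{\mathbf A^4} B$.

The locus $C = \{ f = g = 0 \} \subset \mathbf P^3$ misses the six coordinate lines. It therefore meets each coordinate plane in a finite set and is a curve. Thus it has codimension at least $2$ in every torus orbit. Let $\rho : Z \to B$ be a toric modification. Every orbit of $Z$ maps flatly onto an orbit of $\mathbf P^3$, so the preimage of $C$ has codimension at least $2$ in $Z$. This preimage is the common zero locus of $f$ and $g$, viewed as sections of the pullback $\cO_Z(-4E)$ of $\cO_{\mathbf P^3}(4)$. Since $Z$ is normal, the pullback $N_Z$ of $N$ has the resolution
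\begin{equation} \label{eqn:koszul}
0 \to \cO_Z(4E) \xrightarrow{(g,-f)} \cO_Z^2 \xrightarrow{(f,g)} \cO_Z \to N_Z \to 0.
\end{equation}
This is the pullback of the same resolution on $B$. As $\mathrm R\rho_\ast \cO_Z = \cO_B$ \cite[Section~3.5]{Fulton}, the projection formula gives $\rho_\ast N_Z = N_B$.

On $B$, the structure sheaf has no higher cohomology, while
\begin{equation*}
H^i(B, \cO_B(4E)) = \bigoplus_{d \geq -4} H^i(\mathbf P^3, \cO(d))
\end{equation*}
is zero for $i = 1, 2$ and is $\mathbf C$ for $i = 3$. It follows from~\eqref{eqn:koszul} that
\begin{equation*}
H^0(B, N_B) = N \qquad \text{and} \qquad H^1(B, N_B) = \mathbf C.
\end{equation*}

The sheafifications in question are, locally, the colimits of the direct images from logarithmic modifications \cite[Corollary~5.1]{MW23}. The modifications $X \times_{\mathbf A^4} Z$ are cofinal over $X$, and locally over $Y$. On them, the three sheaves are $\cO_Z \oplus N_Z$, $M_Z \times N_Z$, and $M_Z^\gp \times N_Z$, where $N_Z$ is identified with the group of units $1 + N_Z$. We have seen that $N_Z$ pushes forward to $N_B$ and to $N$. The other factors push forward to their counterparts on $B$ and $\mathbf A^4$, since $M_Z^\gp$ is the direct image of the units on the dense torus and $M_Z = \cO_Z \cap M_Z^\gp$. This proves the first property.

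On the other hand, $H^1(X, M_X^\gp) \to H^1(Y, M_Y^\gp)$ has the map
\begin{equation*}
0 = H^1(\mathbf A^4, N) \to H^1(B, N_B) = \mathbf C
\end{equation*}
as a direct summand, so it is not surjective.

This contradicts \cite[Theorem~7.4]{MW23}. The last step of the proof given there applies a lemma about hyperplane subdivisions to maps between Stein factorizations, which need not be hyperplane subdivisions. By Theorem~\ref{thm:main}, the structure sheaf does not satisfy logarithmic \'etale descent on this $X$.

\paragraph{Example}
The structure sheaf need not satisfy descent on a logarithmic point, contrary to \cite[Corollary~6.4]{MW23}. Let $X = \Spec k$, with a chart by the free monoid $P$ on $x, y, z$, all mapping to $0$. The substitution
\begin{equation*}
x = a^3 b^2, \qquad y = a^2 b^3 c^4, \qquad z = b^2 c^5
\end{equation*}
has determinant $1$, so the free monoid $Q$ on $a, b, c$ is intermediate. Thus
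\begin{equation*}
X_Q = \Spec k[a,b,c] / (a^3 b^2, \, a^2 b^3 c^4, \, b^2 c^5)
\end{equation*}
is open in a logarithmic modification $Y$ of $X$. The function $a^2 b^2 c^4$ is nonzero and is annihilated by $a$, $b$, and $c$. It is supported at a closed point, so it extends by zero to a nonzero nilpotent function on $Y$. Hence $\Gamma(Y, \cO_Y) \neq k$.

Adjoining the same free generators to $P$ and $Q$ gives examples of every rank at least $3$. This reconciles Theorem~\ref{thm:equivalence} with \cite[Example~6.6]{MW23}, which exhibits a failure of condition~\ref{item:inj} for the logarithmic point with monoid $\mathbf N^4$ and relies on the cited corollary for condition~\ref{item:O}.

\begin{thebibliography}{DHKMS26}

\bibitem[Art62]{Artin}
M.~Artin.
\newblock Some numerical criteria for contractability of curves on algebraic surfaces.
\newblock {\em Amer. J. Math.} 84 (1962), 485--496.

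\bibitem[DHKMS26]{DHKMS}
H.~Dell, X.~Hu, P.~Kennedy-Hunt, K.~Manali Rahul, and M.~Schimpf.
\newblock Coherent sheaves in logarithmic geometry.
\newblock arXiv:2604.05053, 2026.

\bibitem[Ful93]{Fulton}
W.~Fulton.
\newblock {\em Introduction to toric varieties}.
\newblock Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[HS25]{HS}
X.~Hu and M.~Schimpf.
\newblock Grothendieck topologies with logarithmic modifications.
\newblock arXiv:2510.23959, 2025.

\bibitem[Kat89]{Kato89}
K.~Kato.
\newblock Logarithmic structures of Fontaine--Illusie.
\newblock In {\em Algebraic analysis, geometry, and number theory}, Johns Hopkins University Press, 1989, 191--224.

\bibitem[Kat21]{Kato21}
K.~Kato.
\newblock Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology.
\newblock {\em Tokyo J. Math.} 44 (2021), 125--155. arXiv:1905.10678.

\bibitem[Lip69]{Lipman}
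J.~Lipman.
\newblock Rational singularities, with applications to algebraic surfaces and unique factorization.
\newblock {\em Publ. Math. IH\'ES} 36 (1969), 195--279.

\bibitem[MW22]{MW22}
S.~Molcho and J.~Wise.
\newblock The logarithmic Picard group and its tropicalization.
\newblock {\em Compos. Math.} 158 (2022), 1477--1562.

\bibitem[MW23]{MW23}
S.~Molcho and J.~Wise.
\newblock Remarks on logarithmic \'etale sheafification.
\newblock arXiv:2311.05172, November 2023.

\bibitem[Nak17]{Nakayama}
C.~Nakayama.
\newblock Logarithmic \'etale cohomology, II.
\newblock {\em Adv. Math.} 314 (2017), 663--725.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome~3.
\newblock Lecture Notes in Mathematics 305, Springer, 1973.

\end{thebibliography}

\end{document}
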